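\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{lemmaA}{Lemma A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
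\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\vL}{\varLambda}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\exend}{\hfill$\Diamond$}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}

\title[Spectra of compatible random substitutions]{Absence of singular
continuous spectrum\\[2mm] for compatible random substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider primitive random substitutions whose realisations share one
substitution matrix, and where at least one letter has two possible
images. Neither the diffraction nor the dynamical spectrum has a
singular continuous component if the alphabet is binary, or if the
characteristic polynomial is irreducible and the product of the
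inflation multiplier with any other root is irrational. This holds for
all probabilities and tile lengths. It covers every irreducible Pisot
matrix, without use of the Pisot substitution conjecture, and every
irreducible characteristic polynomial of odd degree. The orthogonal
complement of the eigenfunctions has countable Lebesgue spectrum. In the
irreducible Pisot case, we determine the Kronecker factor, while a
non-Pisot multiplier with natural tile lengths leads to a Kolmogorov
flow. An example on four letters shows that the condition on the roots
cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

In a random substitution, every letter of a word chooses its image
independently of all other letters. The resulting tilings can have
positive entropy and yet show Bragg peaks, as Godr\`eche and Luck
\cite{GL} observed for the random Fibonacci rule. Their method, made
rigorous by Moll \cite{Moll}, splits the diffraction measure into the
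contributions of an averaged structure and of the fluctuations around
it. The second one is absolutely continuous. The first one is a limit of
Riesz product type, and the difficulty is to decide its spectral nature.

Baake, Spindeler and Strungaru \cite{BSS} proved that it is pure point
for the random Fibonacci, noble means and period doubling substitutions,
and identified the Kronecker factors; see also \cite{Spin}. Their proof
lifts the averaged structure to the internal space of a cut and project
scheme, where it is computed as an explicit infinite convolution. Since
then, ergodic frequency measures have been constructed for all primitive
random substitutions \cite{GS}, renormalisation formulas for the
diffraction have been developed in Gohlke's thesis \cite{Goh}, and the
internal space picture has been extended to irreducible Pisot random
substitutions by Gohlke, Mitchell, Rust and Samuel \cite{GMRS}. Outside
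the Pisot class, Miro, Rust, Sadun and Tadeo \cite[Thm.~46]{MRST}
established topological mixing for binary rules with a second eigenvalue
of modulus larger than $1$ and an irrational ratio of tile lengths. We
are not aware of a result that settles the spectral type for all
irreducible Pisot rules, or for all binary ones.

Here, we settle it for a class that contains both. Consider a primitive
random substitution that is not deterministic and whose realisations
share a substitution matrix $M$, with leading eigenvalue $\lambda$.
Suppose that there are two letters, or that the characteristic
polynomial of $M$ is irreducible and $\lambda\lambda'\notin\QQ$ for each
of its other roots $\lambda'$. On three or more letters, the last
requirement follows from irreducibility when $\lambda$ is a
Pisot--Vijayaraghavan (PV) number or has odd degree. We show that, for
arbitrary probabilities, tile lengths and weights, \emph{the diffraction
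measure has no singular continuous part} (Theorem~\ref{thm:diff}). More
strongly, \emph{the entire dynamical spectrum consists of a pure point
part and a countable Lebesgue part}, and the Pinsker factor equals the
Kronecker factor (Theorem~\ref{thm:dyn}). We compute this factor in the
irreducible PV case. For non-PV multipliers and natural tile lengths, it
is trivial, so that the tiling flow is mixing of all orders. All
examples of \cite{BSS} are binary and thus included. No recognisability
or coincidence condition is assumed. In particular, we do not need the
Pisot substitution conjecture \cite{ABBLS}, which is the deterministic
counterpart of our statement for irreducible PV matrices.

The mechanism is that two different images of one letter force an
approximate word equation between averaged supertiles. An algebraic
argument then shows that one such equation makes all averaged supertiles
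commute asymptotically, which is a form of almost periodicity. The
closest earlier idea that we know of is the criterion of Barge and
Kwapisz \cite{BK} and Barge, \v{S}timac and Williams \cite{BSW}, by which
one terminating balanced pair $(ab,ba)$ implies pure point spectrum for
a deterministic irreducible Pisot substitution. Martingales were used to
obtain square summability conditions for eigenvalues in \cite{BDM}, and
we use them in a similar way for spectral measures.
\smallskip

Section~\ref{sec:setting} fixes the setting, and
Section~\ref{sec:alg} contains the algebraic step, which is applied to
averaged supertiles in Section~\ref{sec:av}. The diffraction and the
dynamical spectrum are derived in Sections~\ref{sec:diff}
and~\ref{sec:dyn}. In Section~\ref{sec:ex}, we exhibit a rule with
irreducible characteristic polynomial and $\lambda\lambda'=1$ that does
have singular continuous diffraction. After some open questions, an
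appendix supplies a lemma from complex geometry, which is needed only
for non-PV multipliers on more than two letters.

\section{Compatible random substitutions}\label{sec:setting}

Let $\cA$ be an alphabet of $d\geqslant 2$ letters. For a word $w$, let
$\alpha(w)\in\ZZ^d$ be the column vector that counts its letters. General
background on substitutions and diffraction can be found in \cite{BG}.

\begin{definition}
A \emph{random substitution} $\vartheta$ assigns to each $a\in\cA$ a
finite set $\vartheta(a)$ of non-empty words, together with
probabilities $p_a(w)>0$ for $w\in\vartheta(a)$ that sum to $1$. It acts
independently on the letters of a word. It is \emph{compatible} if there
is a matrix $M$ with $\alpha(w)=M\alpha(a)$ for all $a\in\cA$ and
$w\in\vartheta(a)$, and then \emph{primitive} if $M$ is primitive. We
call $\vartheta$ \emph{non-deterministic} if some $\vartheta(a)$ has at
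least two elements.
\end{definition}

Throughout, $\vartheta$ is compatible, primitive and non-deterministic.
Our use of the term `compatible' follows \cite{GMRS,MRST}. It is weaker
than that of \cite{BSS}, where such rules are called semi-compatible.
Let $\lambda>1$ be the Perron--Frobenius (PF) eigenvalue of $M$. We call
$M$ \emph{irreducible} if its characteristic polynomial is irreducible
over $\QQ$.

\begin{definition}
The matrix $M$ is \emph{admissible} if $d=2$, or if $M$ is irreducible
and $\lambda\lambda'\notin\QQ$ for every eigenvalue $\lambda'\ne\lambda$.
\end{definition}

\begin{fact}\label{fact:adm}
An irreducible\/ $M$ is admissible if\/ $d$ is odd or\/ $\lambda$ is a
PV number.
\end{fact}

\begin{proof}
Suppose $\lambda\lambda'=c\in\QQ$ with $\lambda'\neq\lambda$. Then, $c$ is
a non-zero integer, and $z\mapsto c/z$ is an involution of the set of
conjugates of $\lambda$. It has no fixed point, since $\lambda^2\ne c$, so
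$d$ is even. If $d\geqslant 4$, some pair $\{z,c/z\}$ does not contain
$\lambda$, and one of its members has modulus at least $1$.
\end{proof}

\subsection{Tilings and candidates for eigenvalues}
Fix any row vector $\ell\in\RR^d_{>0}$ of tile lengths. A \emph{level-$n$
tile} of type $a$ is a labelled half-open interval of length
$\ell^{(n)}_a$, where $\ell^{(n)}=\ell M^n$. The limit
$L=\lim_{n\to\infty}\lambda^{-n}\ell^{(n)}$ is a positive left PF
eigenvector, and the lengths are called \emph{natural} if $\ell=L$. Let
$\varrho$ be the right PF eigenvector with $\ell\varrho=1$.

Let $\XX\subseteq\cA^{\ZZ}$ be the subshift of $\vartheta$, with shift
$S$. Its \emph{frequency measure} $\mu$ gives each cylinder the limit of
the expected frequency of the corresponding word in $\vartheta^n(a)$, and
is ergodic \cite{GS}. Replacing letters by level-$0$ tiles gives the
suspension flow $(\YY,\RR,\nu)$, where $\nu$ is the patch frequency
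measure. We write $U_tf(\cT)=f(\cT-t)$, and define the spectral measure
$\sigma_f$ by
$\langle U_tf,f\rangle=\int\ee^{2\pi\ii kt}\dd\sigma_f(k)$.

In line with the deterministic theory \cite{Host,CS}, set
\[
  G=\{\xi\in\RR^d:\xi M^n\to 0 \bmod \ZZ^d\},\quad
  \cE=\{k\in\RR: k\ell\in G\},\quad
  \cM=\bigcup_{n\geqslant 0}\lambda^{-n}
  \langle\varrho_a:a\in\cA\rangle^{}_{\ZZ}.
\]

\begin{fact}\label{fact:E}
For each\/ $\xi\in G$, there is a\/ $j\in\NN$ with\/
$\xi M^{j}=m+\varepsilon$, where\/ $m\in\ZZ^d$ and\/
$\varepsilon M^n\to0$ exponentially. The group\/ $\cE$ is contained
in\/ $\cM$ and hence countable. If\/ $M$ is irreducible and\/ $\lambda$
is a PV number, then\/ $\cE=\cM$. If\/ $\lambda$ is not a PV number and
the lengths are natural, then\/ $\cE=\{0\}$.
\end{fact}

\begin{proof}
Write $\xi M^n=m_n+\varepsilon_n$ with $m_n\in\ZZ^d$ and
$\varepsilon_n\to0$. The integer vectors
$\varepsilon_{n+1}-\varepsilon_nM$ vanish from some index $j$ on. So,
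$\varepsilon=\varepsilon_j$ lies in the contracting subspace of $M$, and
$\varepsilon\varrho=0$. For $\xi=k\ell$, multiplication by $\varrho$ gives
$k\lambda^j=m\varrho$, whence $k\in\cM$. Conversely, $k\lambda^j=m\varrho$
implies that $k\ell M^j-m$ annihilates $\varrho$, and all such vectors are
contracted in the irreducible PV case. The last claim is the theorem of
Pisot and Vijayaraghavan \cite[Ch.~VIII]{Cas}: if $\lambda>1$ is algebraic
and $t\lambda^n\to0$ modulo $1$ for some real $t\neq0$, then $\lambda$ is a
PV number.
\end{proof}

\subsection{The supertile hierarchy}
Since a tiling need not determine its supertiles, we add them to the
probability space. Consider sequences $(\cT_n)_{n\geqslant0}$, where
$\cT_n$ is a tiling of $\RR$ by level-$n$ tiles, with $\RR$ acting by
simultaneous translation. The corresponding operators are again called
$U_t$. Let $\vL_{n,a}$ be the set of left endpoints of the tiles of type
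$a$ in $\cT_n$, and define the translation invariant $\sigma$-algebras
\[
   \cG_n=\sigma(\cT_j:j\geqslant n)\quad\text{and}\quad
   \cG_\infty=\bigcap_{n\geqslant0}\cG_n .
\]

\begin{lemma}\label{lem:hier}
There is a translation invariant, ergodic probability measure\/ $\PP$ on
these sequences with the following properties. Conditionally on\/
$\cG_{n+1}$, the tiling\/ $\cT_n$ arises by subdividing the tiles of\/
$\cT_{n+1}$ independently according to\/ $\vartheta$. The law of\/
$\cT_0$ is\/ $\nu$, and
\begin{equation}\label{eq:campbell}
  \EE\sum_{x\in\vL_{n,a}}F(-x)\,=\,\lambda^{-n}\varrho_a\int_{\RR}F(t)\dd t
  \qquad\text{for all } F\in L^1(\RR).
\end{equation}
\end{lemma}

\begin{proof}
The space of all tilings by level-$n$ tiles is compact in the local
topology, so its invariant probability measures form a non-empty compact
set. Random subdivision maps the set for level $n+1$ continuously into
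that for level $n$. The inverse limit is non-empty, and Kolmogorov's
extension theorem turns any of its elements into an invariant measure
$\PP$ with the first property. The vectors $\rho_n\geqslant0$ of the
intensities of the $\vL_{n,a}$ satisfy $\rho_n=M\rho_{n+1}$ and
$\ell^{(n)}\rho_n=1$. Primitivity forces $\rho_n=\lambda^{-n}\varrho$,
which gives \eqref{eq:campbell}.

Let $g$ be bounded and depend only on the tiles of $\cT_0,\dots,\cT_j$
that meet $[-R,R]$. For $n>j$, integrate $U_tg$ over those $t$ in a
level-$n$ tile of type $a$ that have distance more than $R$ from its
ends, and let $I_{n,a}$ be the expectation of the result. The row vectors
$I_n$ satisfy $I_{n+1}=I_nM+O(1)$. Thus, $I_{n,a}/\ell^{(n)}_a$ tends to a
number $c$ that is independent of $a$. Given $\cG_n$, the integrals for
different level-$n$ tiles are independent and bounded. By the strong law
of large numbers, almost surely all accumulation points of the ergodic
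averages of $g$ lie within
$\max_a|I_{n,a}/\ell^{(n)}_a-c|+O(\lambda^{-n})$ of $c$. As $n$ is
arbitrary, these averages converge to $c$. Such functions $g$ are dense
in $L^2(\PP)$, so $\PP$ is ergodic. For $j=0$, the value of $c$ shows that
the patch frequencies of $\cT_0$ are those that define $\nu$.
\end{proof}

We view $L^2(\YY,\nu)$ as a subspace of $L^2(\PP)$ via $\cT_0$. The tile of
$\cT_n$ that contains $0$ has a type $a_n$ and a left endpoint $-t_n$. By
\eqref{eq:campbell}, the pair $(a_n,t_n)$ has density
$\lambda^{-n}\varrho_a$ on $\{a\}\times[0,\ell^{(n)}_a)$.

\section{Words and Laurent polynomials}\label{sec:alg}

Let $\cR=\QQ[x_a^{\pm1}:a\in\cA]$, with field of fractions $K$, and write
$x^m=\prod_ax_a^{m_a}$. We encode a word $w=w_1\cdots w_n$ by the column
vector $[w]\in\cR^d$ with entries
\[
    [w]_a\,=\sum_{j:\,w_j=a}x^{\alpha(w_1\cdots w_{j-1})} .
\]
These are the abelianised Fox derivatives of $w$; compare \cite{Fox}.
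They determine $w$, because the monomial of degree $j-1$ occurs in the
entry $w_j$. Telescoping gives $\sum_a(x_a-1)[w]_a=x^{\alpha(w)}-1$. So,
whenever $\alpha(w)=\alpha(w')$, the difference $[w]-[w']$ lies in the
hyperplane
\[
    Z\,=\,\Bigl\{v\in K^d:\sum_{a}(x_a-1)v_a=0\Bigr\}.
\]

For the rest of this section, let $M$ be irreducible, with eigenvalues
$\lambda=\lambda_1,\dots,\lambda_d$, and let $\varGamma$ be the Galois group
of $\QQ(\lambda_1,\dots,\lambda_d)$. Every $\lambda_i$ is sent to the
strictly dominant root $\lambda$ by some element of $\varGamma$, so
$\lambda_i^n\neq\lambda_j^n$ for $i\ne j$ and $n\geqslant1$. Consequently,
all powers of $M$ are irreducible, and have no invariant rational
subspaces other than $0$ and $\QQ^d$. In particular, the entries of $L$
are rationally independent.

Choose a deterministic substitution $\theta$ with
$\theta(a)\in\vartheta(a)$ for all $a$, and let $B$ be the matrix with
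columns $[\theta(a)]$. At $\one=(1,\dots,1)$, one has $B(\one)=M$. Let
$\varPhi$ be the endomorphism of the field $K$ with $\varPhi(x^m)=x^{Mm}$,
and define
\[
    \varTheta v\,=\,B\,\varPhi(v)\,=\,\sum_{a}\varPhi(v_a)\,[\theta(a)]
    \qquad\text{for } v\in K^d .
\]
The matrix $B$ is the Fourier matrix of \cite{BGM} in $d$ variables, and
generates the spectral cocycle of \cite{BuS}. The inclusion
$\varTheta Z\subseteq Z$ corresponds to the invariant section of this
cocycle found in \cite{RSa,Sol}. We need to know whether $Z$ has smaller
invariant subspaces.

Suppose that $N\subseteq Z$ is a $K$-subspace of dimension $r\geqslant1$
with $\varTheta N\subseteq N$. As $\cR$ has unique factorisation, the line
$\bigwedge^rN$ is spanned by a vector $P$ whose coordinates are
polynomials without a common factor in $\cR$. Invariance of $N$ gives
\begin{equation}\label{eq:pluecker}
     \bigl(\textstyle\bigwedge^rB\bigr)\,\varPhi(P)\,=\,q\,P
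\end{equation}
for some $q\in K$. The left-hand side has coordinates in $\cR$, which
implies $q\in\cR$. Consider the curve $x(t)=(\ee^{tL_a})_{a\in\cA}$. By the
rational independence of the $L_a$, the function $P(x(t))$ is not
identically zero. Let $s\geqslant0$ be its order of vanishing at $t=0$.

\begin{lemma}\label{lem:relation}
There is a set\/ $J\subseteq\{2,\dots,d\}$ with\/ $r$ elements such that\/
$c=\lambda^s\prod_{j\in J}\lambda_j$ is a non-zero rational integer.
\end{lemma}

\begin{proof}
Write $P(x(t))=t^sP_0+O(t^{s+1})$ with $P_0\neq0$. Since $LM=\lambda L$, one
has $\varPhi(P)(x(t))=P(x(\lambda t))$. The coefficient of $t^s$ in
\eqref{eq:pluecker} therefore reads
\[
    \lambda^s\bigl(\textstyle\bigwedge^rM\bigr)P_0\,=\,q(\one)\,P_0 .
\]
As $N\subseteq Z$, the contraction of $P$ with the covector $(x_a-1)_a$
vanishes. In lowest order, this says that the contraction of $P_0$ with
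$L$ vanishes, so $P_0\in\bigwedge^r\ker L$. The eigenvalues of $M$ on
$\ker L$ are $\lambda_2,\dots,\lambda_d$. Hence,
$q(\one)=\lambda^s\prod_{j\in J}\lambda_j$ for a set $J$ as claimed, and
this number is both rational and a non-zero algebraic integer.
\end{proof}

\begin{lemma}\label{lem:order}
If\/ $r\leqslant d-2$, one has\/ $s\geqslant r$.
\end{lemma}

\begin{proof}
Let $V$ be the zero set of $P$ in $(\CC^\times)^d$. We first show that
$V\setminus\{\one\}$ misses a neighbourhood of $\one$. Otherwise, the
largest dimension $e$ of an irreducible component of $V$ through $\one$
satisfies $0<e<d$. Let $\mathcal C$ be the finite set of components of
dimension $e$ through $\one$, and let $\varphi$ be the monomial map with
$\varPhi(f)=f\circ\varphi$. It is a finite endomorphism of
$(\CC^\times)^d$. Since $B$ is invertible near $\one$,
Eq.~\eqref{eq:pluecker} shows that $P\circ\varphi$ vanishes near $\one$ on
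each $C\in\mathcal C$, and hence on all of $C$. Thus, $\varphi(C)$ is a
closed irreducible subset of $V$ of dimension $e$ through $\one$, which
means $\varphi(C)\in\mathcal C$.

We use two standard properties of tropicalisation with respect to the
trivial valuation \cite[Thm.~3.3.5 and Cor.~3.2.13]{MS}: the set
$\trop(C)\subset\RR^d$ is a finite union of rational cones of dimension
$e$, and $\trop(\varphi(C))=\trop(C)M$. The linear spans of these cones,
for all $C\in\mathcal C$, form a non-empty finite set of rational subspaces
of dimension $e$, which $M$ maps into itself. One of them is then
invariant under a power of $M$, which is impossible.

So, for small $y\ne0$, the vector $P(\one+y)$ is non-zero and
decomposable, and represents an $r$-dimensional subspace of
$\{n\in\CC^d:\sum_an_ay_a=0\}$. By Lemma~A of the Appendix, $P$ vanishes to
order $r$ at $\one$. Since $x(t)-\one=O(t)$, we get $s\geqslant r$.
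\end{proof}

\begin{prop}\label{prop:irred}
Let\/ $M$ be irreducible and admissible. Then, $Z$ is the only non-zero\/
$K$-subspace of\/ $Z$ that is mapped into itself by\/ $\varTheta$.
\end{prop}

\begin{proof}
Assume $1\leqslant r\leqslant d-2$, so $d\geqslant3$, and take $J$ and $c$
from Lemma~\ref{lem:relation}.

When $\lambda$ is a PV number, Lemma~\ref{lem:order} is not needed. Choose
$i\notin J\cup\{1\}$ and $g\in\varGamma$ with $g(\lambda_i)=\lambda$. Then,
$c=g(c)$ is a non-empty product of numbers of modulus less than $1$, in
contradiction to $|c|\geqslant1$.

In general, define vectors $\beta_1,\dots,\beta_d\in\RR^{\varGamma}$ by
$\beta_j(g)=\log|g(\lambda_j)|-\frac1d\log|\det M|$. By transitivity of
$\varGamma$, they have coordinate sum $0$ and a common Euclidean norm. They
are non-zero and distinct, because $\beta_j(g)$ is maximal precisely when
$g(\lambda_j)=\lambda$. The vector $s\beta_1+\sum_{j\in J}\beta_j$ is
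constant, since $g(c)=c$ for all $g$, and is therefore zero. As
$s\geqslant r$ by Lemma~\ref{lem:order}, the triangle inequality forces
$s=r$ and $\beta_j=-\beta_1$ for all $j\in J$. This gives $r=s=1$ and
$\lambda\lambda_j=c\in\QQ$, which admissibility excludes.
\end{proof}

\section{Averages over supertiles}\label{sec:av}

Let $g$ be a \emph{local} function on $\YY$, by which we mean a bounded
measurable function that depends only on the tiles meeting some interval
$[-R,R]$. Put $g_n=\EE(g\,|\,\cG_n)$ for $0\leqslant n\leqslant\infty$. By the
reverse martingale theorem,
\begin{equation}\label{eq:mart}
    g\,=\,g_\infty+\sum_{n\geqslant0}(g_n-g_{n+1})
\end{equation}
in $L^2(\PP)$. The terms lie in mutually orthogonal, translation invariant
subspaces.

\subsection{Approximate word equations}
Place the random patch $\vartheta^n(a)$ on $[0,\ell^{(n)}_a)$, and set
\[
    W^a_n(t)\,=\,\EE\,g\bigl(\vartheta^n(a)-t\bigr)
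    \quad\text{for } R<t<\ell^{(n)}_a-R,
\]
with $W^a_n(t)=0$ for all other $t\in\RR$. The random variable
$h_n=W^{a_n}_n(t_n)$ agrees with $g_n$ unless the origin is within distance
$R$ of an endpoint of a tile of $\cT_n$. Thus,
\begin{equation}\label{eq:gh}
    \|g_n-h_n\|_2^2\,=\,O(\lambda^{-n}).
\end{equation}

For $q\in\cR$, let $q^{\langle n\rangle}$ be the operator on $L^2(\RR)$
obtained by letting $x^m$ act as $F\mapsto F(\,\cdot-\ell^{(n)}m)$. Its norm
is bounded independently of $n$. For $v\in\cR^d$ and for a word $w$, define
\[
    W_n(v)\,=\,\sum_av_a^{\langle n\rangle}W^a_n
    \quad\text{and}\quad W^w_n\,=\,W_n([w]).
\]
So, $W_n^w$ is the concatenation of the functions $W^a_n$ along the
level-$n$ tiles that spell $w$. Let us call a sequence $(F_n)$ in
$L^2(\RR)$ \emph{negligible} if $\sum_n\lambda^{-n}\|F_n\|_2^2<\infty$. Then,
\[
    \cN\,=\,\bigl\{v\in Z\cap\cR^d:(W_n(v))_n\text{ is negligible}\bigr\}
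\]
is an $\cR$-module.

\begin{lemma}\label{lem:negl}
For all\/ $a\in\cA$ and\/ $w\in\vartheta(a)$, the sequence\/
$(W^w_n-W^a_{n+1})_n$ is negligible. In particular, $[w]-[w']\in\cN$ for
all\/ $w,w'\in\vartheta(a)$.
\end{lemma}

\begin{proof}
If the level-$(n+1)$ tile at the origin is subdivided according to $w$,
one has $h_n=W^w_n(t_{n+1})$. Lemma~\ref{lem:hier} then gives
\[
  \|h_n-h_{n+1}\|_2^2\,=\,\lambda^{-n-1}\sum_a\varrho_a
  \sum_{w\in\vartheta(a)}p_a(w)\,\|W^w_n-W^a_{n+1}\|_2^2 .
\]
The left-hand side is summable by \eqref{eq:mart} and \eqref{eq:gh}.
\end{proof}

Next, we need to cancel polynomial factors. Call $0\neq q\in\cR$
\emph{pointed} if the minimum of $Lm$, taken over the monomials $x^m$ of
$q$, is attained only once.

\begin{lemma}\label{lem:cancel}
If\/ $q$ is pointed, $v\in\cR^d$ and\/ $qv\in\cN$, then\/ $v\in\cN$.
\end{lemma}

\begin{proof}
After multiplication by a unit of $\cR$, we have $q=1-f$, where $Lm>0$ for
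all monomials $x^m$ of $f$. There is thus a $\delta>0$ such that, for large
$n$, the operator $f^{\langle n\rangle}$ is a linear combination of
translations to the right by at least $\delta\lambda^n$. The function
$F_n=W_n(v)$ is supported in $[-C\lambda^n,C\lambda^n]$, with $C$
independent of $n$. Fix $j\in\NN$ with $j\delta>2C$. In the identity
\[
   F_n\,=\,(1+f+\dots+f^{j-1})^{\langle n\rangle}\,W_n(qv)
   +(f^j)^{\langle n\rangle}F_n ,
\]
the last term vanishes on that interval. Hence,
$\|F_n\|_2=O(\|W_n(qv)\|_2)$.
\end{proof}

\begin{prop}\label{prop:commute}
If\/ $M$ is admissible, then\/ $\cN=Z\cap\cR^d$. Consequently,
$(W^w_n-W^{w'}_n)_n$ is negligible for any two words with\/
$\alpha(w)=\alpha(w')$.
\end{prop}

\begin{proof}
Let $w\neq w'$ be two images of the same letter, so
$0\neq[w]-[w']\in\cN$.

Suppose first that $\cA=\{a,b\}$. Then, $Z\cap\cR^2$ is generated by
$\kappa=(1-x_b,\,x_a-1)^T$. Removing a common prefix of $w$ and $w'$ only
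changes $[w]-[w']$ by a unit, so we may assume that $w$ begins with $a$ and
$w'$ with $b$. Write $[w]-[w']=q\kappa$. The first entry, $q(1-x_b)$, is an
ordinary polynomial with constant term $1$, and the same then holds for
$q$. So, $q$ is pointed, and $\kappa\in\cN$ by Lemma~\ref{lem:cancel}.

Now, let $M$ be irreducible. Since
$\varPhi(q)^{\langle n\rangle}=q^{\langle n+1\rangle}$, we have
\[
   W_n(\varTheta v)-W_{n+1}(v)\,=\,\sum_av_a^{\langle n+1\rangle}
   \bigl(W_n^{\theta(a)}-W^a_{n+1}\bigr)
\]
for $v\in\cR^d$, which is negligible by Lemma~\ref{lem:negl}. This shows
$\varTheta\cN\subseteq\cN$. By Proposition~\ref{prop:irred}, $\cN$ spans $Z$
over $K$. For each $v\in Z\cap\cR^d$, there is thus a non-zero $q\in\cR$ with
$qv\in\cN$. This $q$ is pointed because the $L_a$ are rationally
independent, and Lemma~\ref{lem:cancel} gives $v\in\cN$.
\end{proof}

\subsection{From commutation to point spectrum}
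Two words that commute are powers of a common word. The following
argument is an approximate version of this fact.

\begin{prop}\label{prop:pp}
If\/ $M$ is admissible, the spectral measure of\/
$\EE(f\,|\,\cG_\infty)$ is concentrated on the countable set\/ $\cE$, for
every\/ $f\in L^2(\YY,\nu)$.
\end{prop}

\begin{proof}
The functions with this property form a closed subspace, so it suffices
to treat a local function $g$. Choose $j$ with
$(j-1)\min_b\ell^{(n)}_b\geqslant\max_b\ell^{(n)}_b$ for all $n$. Fix a letter
$a$ and put $z_n=\ell^{(n)}_a$. Let $w$ be the word spelled by $j$
consecutive tiles of $\cT_n$, beginning with the one at the origin. These
tiles cover $[0,z_n]$, so that
\[
   U_{z_n}h_n=W^w_n(t_n+z_n)=W^{wa}_n(t_n+z_n)
   \quad\text{and}\quad
   h_n=W^w_n(t_n)=W^{aw}_n(t_n+z_n).
\]
Summing over all possible $w$, we obtain
\[
   \|U_{z_n}h_n-h_n\|_2^2\,\leqslant\,\lambda^{-n}\sum_{w\in\cA^j}
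   \varrho_{w_1}\|W^{wa}_n-W^{aw}_n\|_2^2 .
\]
This is summable by Proposition~\ref{prop:commute}. By \eqref{eq:gh}, the
same is true with $g_n$ in place of $h_n$. The conditional expectation with
respect to $\cG_\infty$ is a contraction that commutes with translations
and maps $g_n$ to $g_\infty$. Therefore,
\[
  \int_{\RR}\,\sum_{n\geqslant0}\bigl|\ee^{2\pi\ii kz_n}-1\bigr|^2
  \dd\sigma_{g_\infty}(k)\,=\,\sum_{n\geqslant0}
  \|U_{z_n}g_\infty-g_\infty\|_2^2\,<\,\infty .
\]
For $\sigma_{g_\infty}$-almost every $k$, we thus have $k\ell^{(n)}_a\to0$
modulo $1$ for all $a$, which means $k\in\cE$.
\end{proof}

\section{Diffraction measure}\label{sec:diff}

Fix weights $u_a\in\CC$ and consider the Dirac comb
$\omega=\sum_au_a\,\delta_{\vL_{0,a}}$. By ergodicity, its autocorrelation
along the intervals $[-n,n]$ almost surely exists and equals a non-random
measure $\gamma$. For $\psi\in C_{\mathsf c}(\RR)$, the function
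$g=(\psi*\omega)(0)$ is local, and Dworkin's argument, in the form of
\cite{BL}, gives
\begin{equation}\label{eq:dworkin}
   \langle U_tg,g\rangle=(\gamma*\psi*\widetilde\psi\,)(t)
   \quad\text{and}\quad \sigma_g=|\widehat\psi|^2\,\widehat\gamma ,
\end{equation}
where $\widetilde\psi(t)=\overline{\psi(-t)}$ and
$\widehat\psi(k)=\int\ee^{-2\pi\ii kt}\psi(t)\dd t$.

For a word $w$, let $E^w_n$ be the expectation of the weighted Dirac comb
of the patch $\vartheta^n(w)$ with left end at $0$, and write $X^w_n$ for
its Fourier transform. These functions are explicit. Let $Q(\xi)$ be the
matrix with columns $\sum_wp_a(w)[w]$, evaluated at
$x_b=\ee^{-2\pi\ii\xi_b}$. Then, $E^a_{n+1}=\sum_wp_a(w)E^w_n$ implies the
identity of row vectors
\begin{equation}\label{eq:cocycle}
   \bigl(X^a_n(k)\bigr)_{a\in\cA}\,=\,
   u\,Q(k\ell)\,Q(k\ell M)\cdots Q(k\ell M^{n-1}).
\end{equation}
The formulas in our first main result come from the separation of mean
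and fluctuation used in \cite{GL,Moll,BSS}; compare also \cite{Goh}. What
Proposition~\ref{prop:pp} adds is that the two terms below exhaust the
measure.

\begin{theorem}\label{thm:diff}
Let\/ $\vartheta$ be a primitive, compatible and non-deterministic random
substitution with admissible matrix. For any tile lengths and weights,
the diffraction measure of\/ $\nu$-almost every tiling is
\[
    \widehat\gamma\,=\,\sum_{k\in\cE}|A(k)|^2\,\delta_k\,+\,\phi\,\Leb ,
\]
where\/ $A(k)=\lim_{n\to\infty}\lambda^{-n}\sum_a\varrho_aX^a_n(k)$ exists
for all\/ $k\in\cE$, and\/ $\phi$ is the locally integrable function
\[
    \phi\,=\,\sum_{n\geqslant0}\lambda^{-n-1}\sum_{a\in\cA}\varrho_a
    \sum_{w\in\vartheta(a)}p_a(w)\,\bigl|X^w_n-X^a_{n+1}\bigr|^2 .
\]
In particular, there is no singular continuous part. If two images of
one letter carry different weighted Dirac combs, as they do when the
weights are distinct, then\/ $\phi>0$ almost everywhere.
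\end{theorem}

\begin{proof}
Apply \eqref{eq:mart} to $g=(\psi*\omega)(0)$, and put $D_n=g_n-g_{n+1}$, so
that $\sigma_g=\sigma_{g_\infty}+\sum_n\sigma_{D_n}$. With
$F_{a,w}=\psi*(E^w_n-E^a_{n+1})$, one has
\[
    U_tD_n\,=\,\sum_a\sum_{x\in\vL_{n+1,a}}F_{a,w(x)}(t-x),
\]
where $w(x)$ is the word that subdivides the tile at $x$. Given
$\cG_{n+1}$, the terms for different $x$ are independent and centred. Only
diagonal terms thus contribute to $\langle U_tD_n,D_n\rangle$, and
\eqref{eq:campbell} together with Plancherel's theorem gives
\[
  \langle U_tD_n,D_n\rangle\,=\,\lambda^{-n-1}\sum_{a,w}\varrho_a\,p_a(w)
  \int_{\RR}\ee^{2\pi\ii kt}\,\bigl|\widehat{F_{a,w}}(k)\bigr|^2\dd k .
\]
Hence, $\sum_n\sigma_{D_n}=|\widehat\psi|^2\phi\Leb$. This step does not use
admissibility. Under the final assumption of the theorem, the term $n=0$
of $\phi$ is a non-zero real analytic function, so it is positive almost
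everywhere.

By Proposition~\ref{prop:pp}, $\sigma_{g_\infty}$ is concentrated on $\cE$,
and it remains to compute its atoms. Let $k\in\cE$. The difference
$t_{n+1}-t_n$ is a sum of a bounded number of lengths $\ell^{(n)}_b$. By
Fact~\ref{fact:E}, $\chi_k=\lim_n\ee^{2\pi\ii kt_n}$ exists as a uniform
limit. For fixed $t$, one has $U_tt_n=t_n+t$ with probability tending to
$1$, whence $U_t\chi_k=\ee^{2\pi\ii kt}\chi_k$. As $\PP$ is ergodic, $\chi_k$
spans the corresponding eigenspace, and
$\sigma_g(\{k\})=|\langle g,\chi_k\rangle|^2$. The functions $W^a_n$ and
$\psi*E^a_n$ are uniformly bounded and differ on a set of bounded measure.
With \eqref{eq:gh}, we get
\[
   \langle g,\chi_k\rangle\,=\lim_{n\to\infty}
   \EE\bigl(h_n\,\ee^{-2\pi\ii kt_n}\bigr)
   \,=\lim_{n\to\infty}\widehat\psi(k)\,\lambda^{-n}\sum_a\varrho_aX^a_n(k).
\]
Since $\widehat\psi$ can be chosen without zeros on any given compact set,
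the claim follows from \eqref{eq:dworkin}.
\end{proof}

\section{Dynamical spectrum and Kronecker factor}\label{sec:dyn}

\subsection{The remote past}
Let $\cF_t$ be the completed $\sigma$-algebra on $\YY$ generated by the
tiles with left endpoint at most $t$, and let
$\cF_{-\infty}=\bigcap_t\cF_t$. The next lemma does not require
admissibility.

\begin{lemma}\label{lem:past}
One has\/ $L^2(\cF_{-\infty})\subseteq L^2(\cG_\infty)$. On the orthogonal
complement of\/ $L^2(\cF_{-\infty})$ in\/ $L^2(\YY,\nu)$, the group\/
$(U_t)$ is unitarily equivalent to a multiple of the translation action
on\/ $L^2(\RR)$. In particular, all eigenfunctions lie in\/
$L^2(\cF_{-\infty})$.
\end{lemma}

\begin{proof}
Let $f\in L^2(\cF_{-\infty})$, let $g$ be local, and fix $n$. For
sufficiently negative $t$, no level-$n$ tile meets both $(-\infty,t]$ and
$[-R,R]$. So, $f$ and $g$ are conditionally independent given $\cG_n$, and
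$\langle f,g\rangle=\langle\EE(f|\cG_n),\EE(g|\cG_n)\rangle$. Letting $g$
tend to $f$, we find $\|f\|_2=\|\EE(f|\cG_n)\|_2$. Thus, $f\in L^2(\cG_n)$ for
all $n$.

The subspaces $H_t=L^2(\cF_t)\ominus L^2(\cF_{-\infty})$ increase with $t$,
satisfy $H_t=U_tH_0$, have trivial intersection, and their union is dense
in the orthogonal complement in question. By Sinai's translation
representation theorem \cite[Ch.~II]{LP}, any strongly continuous unitary
group with such a family of subspaces is a multiple of the translation
action on $L^2(\RR)$.
\end{proof}

\begin{theorem}\label{thm:dyn}
Let\/ $\vartheta$ be a primitive, compatible and non-deterministic random
substitution with admissible matrix, and fix any tile lengths. Then, the
eigenvalues of\/ $(\YY,\RR,\nu)$ lie in\/ $\cE$, and the eigenfunctions
span\/ $L^2(\cF_{-\infty})$. On their orthogonal complement, the spectrum
is Lebesgue of countably infinite multiplicity. The Pinsker factor
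coincides with the Kronecker factor.
\end{theorem}

\begin{proof}
The first assertions follow from Lemma~\ref{lem:past} and
Proposition~\ref{prop:pp}. By the Rokhlin--Sinai theorem \cite[\S12]{Rok},
the Pinsker algebra of the time-one map is contained in the remote past
of any $\sigma$-algebra whose translates increase to the full
$\sigma$-algebra, and hence in $\cF_{-\infty}$. The converse inclusion
holds because systems with pure point spectrum have zero entropy.

For the multiplicity, we adapt a classical argument; compare
\cite[\S14]{Rok}. Write $y=(y_j)$ for the elements of $\XX$, and consider
\[
    \cK\,=\,L^2\bigl(\sigma(y_j:j\leqslant0)\bigr)\ominus
    L^2\bigl(\sigma(y_j:j<0)\bigr)\,\subseteq\,L^2(\XX,\mu).
\]
If $\cK=0$, the past determines the next letter, so all $\cF_t$ agree and
the spectrum is pure point. This contradicts the last statement of
Theorem~\ref{thm:diff}. Next, $\sigma(y_j:j<0)$ has no atoms. Otherwise,
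recurrence and ergodicity would force $\mu$ to live on a periodic orbit,
which gives $\cK=0$ again. Since $\cK\neq0$ is stable under multiplication
by bounded functions of $(y_j)_{j<0}$, it has infinite dimension.

For a tiling with letters $y_j$ and left endpoints $s_j$, define
$f_{\eta,\psi}=\sum_j\eta(S^jy)\,\psi(s_j)$, where $\eta\in\cK$ and
$\psi\in C_{\mathsf c}(\RR)$. With $d_j(y)=s_j-s_0$ and the total density
$\rho=\sum_a\varrho_a$, the definition of the suspension measure gives
\[
  \langle f_{\eta,\psi},f_{\eta',\psi'}\rangle\,=\,\rho\sum_{j\in\ZZ}
  \int_{\XX}\eta(y)\,\overline{\eta'(S^jy)}
  \int_{\RR}\psi(t)\,\overline{\psi'(t+d_j(y))}\dd t\dd\mu(y).
\]
As $d_j$ depends only on letters with index less than $\max\{0,j\}$,
conditioning on these letters shows that all terms with $j\neq0$ vanish.
What remains is $\rho\langle\eta,\eta'\rangle\langle\psi,\psi'\rangle$. Since
$U_tf_{\eta,\psi}=f_{\eta,\psi(\cdot-t)}$, the space $L^2(\YY,\nu)$ contains
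infinitely many orthogonal copies of the translation action on
$L^2(\RR)$.
\end{proof}

Together with Fact~\ref{fact:E}, this has the following consequence.

\begin{coro}\label{coro:K}
Let\/ $M$ be admissible, let\/ $\lambda$ not be a PV number, and use
natural tile lengths. Then, $\cF_{-\infty}$ is trivial. So,
$(\YY,\RR,\nu)$ is a Kolmogorov flow, and hence mixing of all orders. Its
diffraction measure is\/
$\bigl|\sum_au_a\varrho_a\bigr|^2\delta_0+\phi\Leb$. \qed
\end{coro}

\begin{remark}
An example is $a\mapsto\{abbb,bbba\}$, $b\mapsto a$, however small the
probability of the second image may be. In contrast, primitive
deterministic substitutions and self-similar tilings are never mixing
\cite{DK,Sol97}. \exend
\end{remark}

\subsection{Eigenvalues in the Pisot case}
The functions $\chi_k$ were built from the supertile hierarchy, which is
not visible in $\YY$. We still have to show that no eigenvalue is lost
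when the hierarchy is forgotten.

\begin{theorem}\label{thm:PV}
If\/ $M$ is irreducible and\/ $\lambda$ is a PV number, the group of
eigenvalues of\/ $(\YY,\RR,\nu)$ is\/ $\cM$, for all probabilities and tile
lengths. The Kronecker factor is thus the canonical translation flow on
the compact dual of the discrete group\/ $\cM$, which is a\/ $d$-torus
when\/ $|\det M|=1$ and a\/ $d$-dimensional solenoid otherwise.
\end{theorem}

\begin{proof}
The matrix $M$ is admissible by Fact~\ref{fact:adm}. Let $G_0\supseteq\ZZ^d$
be the group of all $\xi\in\RR^d$ for which
$f(Sy)=\ee^{2\pi\ii\xi_{y_0}}f(y)$ has a measurable solution of modulus $1$
on $(\XX,\mu)$. It does not depend on $\ell$, and $k$ is an eigenvalue of the
suspension flow if and only if $k\ell\in G_0$. By Theorem~\ref{thm:dyn} and
Fact~\ref{fact:E}, it suffices to show $G\subseteq G_0$. Here,
$G=H+\bigcup_n\ZZ^dM^{-n}$, where $H=\{\varepsilon:\varepsilon\varrho=0\}$ is
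the contracting subspace.

For $\xi\in G$, consider
\[
   Y(\xi)\,=\lim_{n\to\infty}\lambda^{-n}\,
   Q(\xi)\,Q(\xi M)\cdots Q(\xi M^{n-1})\,\varrho .
\]
We may add an integer vector to make $\xi$ positive, and then apply
Theorem~\ref{thm:diff} with tile lengths $\xi$ and $k=1$. By
\eqref{eq:cocycle}, the limit exists. If $Y(\xi)\neq0$, there is a Bragg
peak at $1$ for suitable weights, so $\xi\in G_0$ by \eqref{eq:dworkin}.

One has $Q(0)=M$ and $|Q(\xi)|\leqslant M$ entrywise. For $\varepsilon\in H$,
consecutive terms of the sequence that defines $Y(\varepsilon)$ therefore
differ by $O(|\varepsilon M^n|)$, so $Y(\varepsilon)=\varrho+O(|\varepsilon|)$.
Thus, the group $G_0$ contains a neighbourhood of $0$ in $H$, and hence
$H$. Now, let $\xi\in\ZZ^dM^{-n}$ and $\varepsilon\in H$. Then,
\[
   Y(\xi+\varepsilon)\,=\,\lambda^{-n}\,Q(\xi+\varepsilon)\cdots
   Q\bigl((\xi+\varepsilon)M^{n-1}\bigr)\,Y(\varepsilon M^n).
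\]
The determinant of this matrix product is a trigonometric polynomial in
$\xi+\varepsilon$, which is non-zero because $\det M\neq0$. No non-zero
integer vector is proportional to $\varrho$, so $\xi+H$ is dense modulo
$\ZZ^d$. The determinant is therefore a non-zero analytic function of
$\varepsilon\in H$, and $Y(\xi+\varepsilon)\neq0$ for some small
$\varepsilon$. This gives $\xi+\varepsilon\in G_0$, and so $\xi\in G_0$.
\end{proof}

\begin{remark}
For the random Fibonacci rule with $\ell=(\tau,1)$, where $\tau$ is the
golden ratio, one has $\varrho=(1,\tau^{-1})^T/\sqrt5$ and
$\cM=\ZZ[\tau]/\sqrt5$, in agreement with \cite{BSS}. Since the lengths are
arbitrary, we may also take $\ell=(1,\dots,1)$ in Theorem~\ref{thm:dyn},
which shows that the subshift $(\XX,S,\mu)$ has no singular continuous
spectrum for admissible $M$. \exend
\end{remark}

\section{An example with singular continuous diffraction}\label{sec:ex}

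Irreducibility alone is not sufficient for our results. On
$\cA=\{1,2,3,4\}$, consider
\[
   \theta:\quad 1\mapsto1234,\quad 2\mapsto2343432,\quad
   3\mapsto343,\quad 4\mapsto4321234 .
\]
This rule comes from a loop in the Rauzy diagram of the order reversing
exchange of four intervals. All we use of this origin is the directly
verifiable identity
\begin{equation}\label{eq:surface}
   \theta(1234)=1234\,w\quad\text{and}\quad\theta(4321)=4321\,w,
   \quad\text{with } w=23434323434321234 .
\end{equation}
Let $\vartheta$ agree with $\theta$ on $2$, $3$ and $4$, and send $1$ to
$1234$ or $4321$, with probabilities $p$ and $1-p$, where $0<p<1$. The
characteristic polynomial of $M$ is $z^4-7z^3+11z^2-7z+1$, and its roots
satisfy $z+z^{-1}=(7\pm\sqrt{13}\,)/2$. They are $\lambda\approx5.107$,
$\lambda^{-1}$ and a non-real pair on the unit circle. As there is no
rational root and the non-real pair has an irrational sum, the polynomial
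is irreducible. So, $\lambda$ is not a PV number and $M$ is not admissible.

\begin{theorem}\label{thm:sc}
For this random substitution, with natural tile lengths and all weights
equal to\/ $1$, the diffraction measure consists of a single Bragg peak
at\/ $0$, a non-zero absolutely continuous part and a non-zero singular
continuous part.
\end{theorem}

\begin{proof}
The absolutely continuous part dominates $\phi\Leb$ by the first part of
the proof of Theorem~\ref{thm:diff}, and $\phi>0$ almost everywhere because
$\ell_1\neq\ell_4$. For the other parts, we adapt the classical use of
return vectors from \cite{DK,Sol97}. Each level-$(n+1)$ tile of type $3$
contains two level-$n$ tiles of type $3$, which differ by the translation
$z_n=\lambda^n(\ell_3+\ell_4)$.

Let $f$ be an eigenfunction with $|f|=1$ and eigenvalue $k$, and take a
local $g$ with $\|f-g\|_2<\varepsilon$. Lemma~\ref{lem:past} and
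\eqref{eq:gh} give $\|f-h_n\|_2<2\varepsilon$ for large $n$. When the origin
lies in the first of the two tiles just mentioned, one has
$U_{z_n}h_n=h_n$. This event has probability $\beta=\varrho_3\ell_3/\lambda$,
so $|\ee^{2\pi\ii kz_n}-1|\sqrt\beta\leqslant4\varepsilon$ for large $n$.
Thus, $kz_n\to0$ modulo $1$, and $k=0$ by the theorem of Pisot and
Vijayaraghavan. The only Bragg peak is therefore at $0$, with intensity
$\rho^2$, where $\rho=\sum_a\varrho_a$.

Next, put $\varDelta_n=E^{1234}_n-E^{4321}_n$. One has
$E^1_{n+1}=E^{\theta(1)}_n-(1-p)\varDelta_n$, and
$E^a_{n+1}=E^{\theta(a)}_n$ for $a\neq1$. With \eqref{eq:surface}, this gives
\[
    \varDelta_{n+1}\,=\,\bigl(p\,\delta_0+(1-p)\,
    \delta_{\lambda^{n+1}(\ell_2+\ell_3+\ell_4)}\bigr)*\varDelta_n .
\]
In total variation norm, we get
$\|\varDelta_n\|\leqslant\|\varDelta_0\|\leqslant8$, and hence
$\|E^v_{n+1}-E^{\theta(v)}_n\|\leqslant8|v|$ for every word $v$. Telescoping
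yields a constant $C$ with
\[
    \bigl\|E^3_n-E^{\theta^{n-j}(3)}_j\bigr\|\,\leqslant\,
    8\sum_{i=0}^{n-j-1}|\theta^i(3)|\,\leqslant\,C\lambda^{n-j}
    \qquad\text{for all } n>j .
\]
The positive measure $E^3_n$ has mass $|\theta^n(3)|\geqslant c\lambda^n$ for
some $c>0$. Fix $j$ with $C\lambda^{-j}\leqslant c/2$. Then, $E^3_n$ gives mass
at least $c\lambda^n/2$ to the support of $E^{\theta^{n-j}(3)}_j$, which has
$O(\lambda^n)$ points. By the Cauchy--Schwarz inequality,
$\sum_xE^3_n(\{x\})^2\geqslant c'\lambda^n$ for some $c'>0$. The two level-$n$
tiles of type $3$ are filled independently, so
\[
   \gamma(\{z_n\})\,\geqslant\,\lambda^{-n-1}\varrho_3\sum_xE^3_n(\{x\})^2
   \,\geqslant\,c'\varrho_3/\lambda\,=:\,c''\,>\,0
   \qquad\text{for all } n>j.
\]
Choose $0\leqslant\psi\in C_{\mathsf c}(\RR)$ with integral $1$ and
$c''\|\psi\|_2^2>\rho^2$. As $\gamma$ is a positive measure,
$(\gamma*\psi*\widetilde\psi\,)(z_n)\geqslant c''\|\psi\|_2^2$. If
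$\widehat\gamma$ had no singular continuous part, the left-hand side would
tend to $\rho^2$, by \eqref{eq:dworkin} and the Riemann--Lebesgue lemma.
This is a contradiction.
\end{proof}

\section{Outlook}

For irreducible matrices, the proof of Proposition~\ref{prop:irred} leaves
only one way in which singular continuous spectrum can occur. The number
$d\geqslant4$ must be even, $\lambda\lambda'$ must be rational for some
conjugate $\lambda'$, and all differences $[w]-[w']$ between images of a
common letter must lie on a single $\varTheta$-invariant line. We do not
know whether this can produce singular continuous spectrum when
$\lambda\lambda'\neq\pm1$, or whether every such example comes from a
surface, as ours does.

It is also natural to ask whether the flows of Corollary~\ref{coro:K} are
Bernoulli. Finally, our method starts from a word equation that is
supplied by the randomness. It therefore makes no claim about the
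deterministic Pisot substitution conjecture.

\section*{Appendix}

Here, we prove the statement used in Lemma~\ref{lem:order}. It is a local
relative of the known restrictions on subbundles of the tangent bundle of
complex projective space \cite{GHS}. We write $n\cdot y=\sum_in_iy_i$ for
the bilinear pairing on $\CC^d$.

We need the following classical facts; see
\cite[Sec.~19.2 and Cor.~12.4]{Ful}. Suppose that two pure-dimensional
algebraic germs of complementary dimensions at $0\in\CC^d$ meet only in
$0$. Then, their intersection multiplicity is the linking number of their
intersections with a small sphere, and it is at least the product of their
multiplicities at $0$. Moreover, a pure-dimensional reduced germ of
multiplicity $1$ is smooth.

\begin{lemmaA}
Let\/ $1\leqslant r\leqslant d-2$, and let\/
$P\colon\CC^d\to\bigwedge^r\CC^d$ be a polynomial map. Assume that, for all
small\/ $y\neq0$, the vector\/ $P(y)$ is non-zero and decomposable, and
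that the subspace\/ $N_y$ it represents satisfies\/ $N_y\cdot y=0$. Then,
$P$ vanishes to order exactly\/ $r$ at\/ $0$.
\end{lemmaA}

\begin{proof}
The spaces $N_y$ form a holomorphic vector bundle $N$ over a punctured
ball. The contraction of $P(y)$ with $y$ vanishes identically, and its
linear term shows $P(0)=0$.

A vector $w\in\CC^d$ defines the section $n\mapsto n\cdot w$ of $N^*$, and a
vector $v\in\CC^d$ defines a section of $\CC^d/N$. These sections generate
the two bundles. By Sard's theorem, they are transverse to the zero
section for almost all $w$ and $v$. Choose such $w$ and $v$ so that the
lowest homogeneous part of $P$ does not vanish at $w$, and so that
$|v-\overline w|<|w|$. The sets
\[
   X=\{0\}\cup\{y:N_y\cdot w=0\}\quad\text{and}\quad
   Y=\{0\}\cup\{y:v\in N_y\}
\]
are algebraic germs, defined by the vanishing of the contraction of $P$
with $w$ and of $v\wedge P$. Away from $0$, they are smooth of pure
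dimensions $d-r$ and $r$, where $Y\setminus\{0\}$ might a priori be empty.
They meet only in $0$ because $v\cdot w\neq0$. Note that $X$ contains the
germ of the line $\CC w$.

\emph{Step 1: $X$ is smooth at $0$.} Let $\varSigma$ be a small sphere around
$0$ that is transverse to $X$ and $Y$. Let $\pi_y$ and $\pi_y^\perp$ be the
Hermitian projections onto $N_y$ and its orthogonal complement
$N_y^\perp$. By assumption, $\overline y\in N_y^\perp$. Define
$F\colon\varSigma\times[0,1]\to\CC^d$ by
\[
    F(y,t)\,=\,\pi_y\overline w\,+\,
    \bigl((1-t)\,\pi_y^\perp v+t\,\overline y\bigr).
\]
The map $F(\cdot,0)=\overline w+\pi^\perp(v-\overline w)$ is homotopic to a
constant in $\CC^d\setminus\{0\}$, while $F(\cdot,1)$ is homotopic there to
$y\mapsto\overline y$. Their degrees are $0$ and $\pm1$, so the algebraic
number of zeros of $F$ is $\pm1$.

The first summand of $F$ is a section of $N$ that vanishes transversally
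on $(X\cap\varSigma)\times[0,1]$. The second is a section of $N^\perp$, which
has no zeros for $t=1$ and vanishes transversally on $Y\cap\varSigma$ for
$t=0$. After a small perturbation that fixes $t=0$ and $t=1$, its zero set
is a compact oriented manifold with boundary $Y\cap\varSigma$ that is
transverse to $(X\cap\varSigma)\times[0,1]$. The zeros of $F$ are the
intersection points of these two manifolds. The orientations induced by
$N$ and $N^\perp$ agree with those coming from the complex structures of
$X$ and $Y$, up to global signs. Projecting to $\varSigma$, we see that
$X\cap\varSigma$ and $Y\cap\varSigma$ have linking number $\pm1$. In
particular, $Y\neq\{0\}$. By the facts quoted above, $X$ has multiplicity
$1$ at $0$, and is smooth.

\emph{Step 2: the order of $P$.} Near $0$, write
$X=\{f_1=\dots=f_r=0\}$, where the $f_j$ are holomorphic with linearly
independent gradients. For $y\in X\setminus\{0\}$ and $n\in N_y$, extend $n$
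to a local holomorphic section $\tilde n$ of $N$, and set
\[
     D_yn\,=\,\nabla(\tilde n\cdot w)(y).
\]
This is independent of the extension because $N_y\cdot w=0$. By
transversality, $D_y$ is an isomorphism from $N_y$ onto the span of the
$\nabla f_j(y)$. Thus, $n_j(y)=D_y^{-1}\nabla f_j(y)$ defines a holomorphic
frame of $N$ over $X\setminus\{0\}$, and $n_1\wedge\dots\wedge n_r=hP$ for a
holomorphic function $h$ on $X\setminus\{0\}$ without zeros. Since $X$ is
smooth of dimension $d-r\geqslant2$, both $h$ and $1/h$ extend to $0$ by
Hartogs' theorem, so $h(0)\neq0$.

Differentiating the identity $\tilde n(y)\cdot y=0$ at the point $y=tw$
gives $tD_{tw}n+n=0$ for $n\in N_{tw}$. Hence,
$n_j(tw)=-t\,\nabla f_j(tw)$, and
\[
    h(tw)\,P(tw)\,=\,(-t)^r\,(\nabla f_1\wedge\dots\wedge\nabla f_r)(tw).
\]
So, $P(tw)$ vanishes to order exactly $r$ at $t=0$. By our choice of $w$,
this is the order of $P$ at $0$.
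\end{proof}

\end{document}
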